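\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SLE}{SLE}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The multifractal boundary spectrum of generalized $\SLE_\kappa(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the multifractal spectrum of boundary collisions of $\SLE_\kappa(\rho)$, on both sides of the origin, for all $\kappa>0$ and $-2-\kappa/2<\rho<\kappa/2-2$. This includes the processes with $\rho\le-2$ and all side-swapping variants. The formula holds almost surely for all exponents at once, for both Hausdorff and packing dimension. Away from the maximum of the spectrum we determine the Hausdorff measure of the level sets in every gauge. The proof uses a family of hypergeometric martingales and a branching construction which needs no two-point estimate.
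\end{abstract}

\section{Introduction}
Let $(g_t)$ solve the Loewner equation
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z.
\]
Write $T_z$ for the lifetime of the solution and $K_t=\{z\in\overline\UH:T_z\le t\}$ for the hulls. For $x>0$ let $\tau_s=\inf\{t:\dist(x,K_t)\le e^{-s}\}$. The points at which the hulls meet the real line can be sorted by a generalized angle of collision, using the sets
\[
V_\beta=\Big\{x>0:\ \tau_s<T_x\text{ for all }s,\quad \lim_{s\to\infty}\tfrac1s\log g'_{\tau_s}(x)=-\beta\Big\}.
\]
When the hulls are generated by a curve, these are the sets introduced by Alberts, Binder and Viklund \cite{ABV16}. They found $\dim_HV_\beta$ for $\SLE_\kappa$, $4<\kappa<8$, on the increasing part of the spectrum. Schoug \cite{Sch19} treated $\SLE_\kappa(\rho)$ with force point $0^+$, for $\kappa\le4$ and $-2<\rho<\kappa/2-2$. He proved that, for each fixed $\beta$, $\dim_HV_\beta$ is almost surely equal to
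\begin{equation}\label{old}
d_{\kappa,\rho}(\beta)=1-\frac{(1+\rho/2+b\beta)^2}{\kappa\beta},\qquad b=2+\frac\rho2-\frac\kappa4,
\end{equation}
provided this number is nonnegative. He conjectured the same for $\kappa>4$, where he obtained the upper bound and noted that the method of \cite{ABV16} gives the increasing part.

The process $\SLE_\kappa(\rho)$ exists for all $\rho>-2-\kappa/2$, and its force point may be allowed to change sides \cite{She09,MSW17}. This larger family contains the light cone processes of \cite{MS19} and the explorations of the conformal loop ensembles. We find the spectrum for the whole family. In general it is not given by \eqref{old}.

Fix $\kappa>0$ and $\rho\in(-2-\kappa/2,\kappa/2-2)$, and set
\[
\alpha=1-\frac{2(\rho+2)}\kappa\in(0,2).
\]
Let $O_t$ be the force point process, with $O_0=W_0=0$, and let $D=O-W$. Then $|D|/\sqrt\kappa$ is a Bessel process of dimension $2-\alpha$. If $\rho\ne-2$, each excursion of $D$ is positive with probability $p\in[0,1]$. The choice $p=1$ gives the usual process with force point $0^+$. If $\rho=-2$, then $p=1/2$, and there is instead a parameter $m\in\R$, the drift of $O$ in local time. Section \ref{sec:def} has the definitions. Reflection replaces $(p,m)$ by $(1-p,-m)$, so it is enough to study the positive half-line.

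The asymmetry enters through the unique pair $n,\hat n\in[0,1]$ with $n+\hat n=\alpha$ and
\begin{equation}\label{ndef}
p\sin(\pi n)=(1-p)\sin(\pi\hat n)\quad\text{if }\rho\ne-2,\qquad\quad
m=\frac{2\pi}\kappa\cot(\pi n)\quad\text{if }\rho=-2.
\end{equation}
Put $A=1+\rho/2+\kappa n/2=\frac\kappa4(1+n-\hat n)>0$ and
\begin{equation}\label{dim}
d(\beta)=(1+n)\Big(1-\frac{\kappa n}4\Big)-\frac{(A+b\beta)^2}{\kappa\beta}.
\end{equation}
Both \eqref{old} and \eqref{dim} are to be read as $-\infty$ for $\beta\le0$.

There are two kinds of collisions. Call $x$ \emph{free} if $T_x<\infty$ and $D_{T_x}\ne0$, so that the force point takes no part in the collision. Let $V_\beta^\circ$ be the set of free points of $V_\beta$, and let $V_\beta^\bullet=V_\beta\setminus V_\beta^\circ$.

A \emph{gauge} is a continuous nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $\ind\varphi=\limsup_{r\to0}\log\varphi(r)/\log r$. We say that a family of sets $(E_\beta)_{\beta\in\R}$ \emph{has spectrum} $d$ if the following hold for every $\beta$, with the convention $\dim\emptyset=0$.
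\begin{enumerate}[(i)]
\item If $d(\beta)<0$, then $E_\beta=\emptyset$.
\item If $d(\beta)\ge0$, then $\dim_HE_\beta=\dim_PE_\beta=d(\beta)$.
\item If $0\le d(\beta)<\sup d$, then $\mathcal H^\varphi(E_\beta)=\infty$ for every gauge with $\ind\varphi\le d(\beta)$, and $\mathcal H^\varphi(E_\beta)=0$ for every other gauge.
\end{enumerate}
In particular, when $\sup d>0$, the sets at the zeros of $d$ are uncountable.

\begin{thm}\label{main}
Let $\kappa>0$ and $-2-\kappa/2<\rho<\kappa/2-2$. Let $p\in[0,1]$ if $\rho\ne-2$, and $m\in\R$ if $\rho=-2$. Almost surely:
\begin{enumerate}[(a)]
\item The family $(V_\beta^\bullet)$ has spectrum $d$, unless $\rho>-2$ and $p=0$, in which case these sets are empty.
\item If $\kappa>4$ and $p<1$, the family $(V^\circ_\beta)$ has spectrum $d_{\kappa,0}$. Otherwise these sets are empty.
\end{enumerate}
\end{thm}

The exception in (a) is the case $\hat n=0$. For $p=1$ we have $n=0$ if $\rho>-2$ and $n=1$ if $\rho<-2$. For $p=0$ and $\rho<-2$ we have $n=\alpha-1$. Substituting these values gives the following.

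\begin{cor}\label{onesided}
Consider $\SLE_\kappa(\rho)$ with force point $0^+$ and no side-swapping, for any $\kappa>0$.
\begin{enumerate}[(a)]
\item If $-2<\rho<\kappa/2-2$, then $(V_\beta)$ almost surely has spectrum $d_{\kappa,\rho}$.
\item If $-2-\kappa/2<\rho<-2$, then $(V_\beta)$ almost surely has spectrum
\[
2-\frac\kappa2-\frac{(1+\rho/2+\kappa/2+b\beta)^2}{\kappa\beta}.
\]
The collisions with the negative half-line that are not free have spectrum $d_{\kappa,\rho}$.
\end{enumerate}
\end{cor}

Part (a) contains both the theorem and the conjecture of \cite{Sch19}. When both kinds of collision occur, $\dim_HV_\beta$ need not be concave where it is positive. For $\kappa=8$, $\rho=-3$, $p=0$, the two spectra cross at $\beta=1/3$ with different slopes.

\begin{rmk}
The supremum of $d$ is $(1+n)(1-\kappa n/4)$ if $b\le0$, and $\hat n(1+\kappa(1-\hat n)/4)$ if $b\ge0$. It can be compared with several known results, none of which we use. For $p=1$ and $\rho>-2$ it is the dimension of the boundary intersection \cite{MW17}. For $p=1$ in the light cone regime it equals $-(2+\rho)(\kappa+8+2\rho)/(2\kappa)$, the dimension found by Kavvadias and Miller \cite{KM24}. For $\rho=\kappa-6$ and $\kappa\in(8/3,4]$ it is the boundary dimension of $\SLE_{16/\kappa}(2n-2)$. In that case \eqref{ndef} agrees with the relation between the asymmetry of a CLE exploration and the weights of its trunk, due to Miller, Sheffield and Werner \cite{MSW22} for $\kappa<4$ and to Lehmkuehler \cite{Leh21} for $\kappa=4$.
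\end{rmk}

\begin{rmk}
At a maximizer of $d$ we determine the dimensions only. In the borderline case $\kappa n=4$ the maximum is $0$, and we do not decide whether the one remaining set $V^\bullet_\beta$ is empty.
\end{rmk}

The paper is organized as follows. In Section \ref{sec:prel} we express $V_\beta$ through the real Loewner flow and construct the local martingales. Relation \eqref{ndef} is the condition that they acquire no drift on the zero set of $D$. Section \ref{sec:one} contains the one-point estimate. In Section \ref{sec:branch} we turn this first moment bound into a branching structure. Section \ref{sec:dim} proves the upper and lower bounds. The hypergeometric computations are in the appendix. We never use that the generalized processes are generated by curves.

Weighting by a martingale to select a value of $\beta$ is the method of \cite{Law09,ABV16,Sch19}. For $p=1$ and $\rho>-2$ our martingales are those of \cite{SW05} used in \cite{Sch19}. The lower bounds in \cite{ABV16,Sch19}, like those for the tip and bulk spectra \cite{JVL12,GMS18}, rest on correlation estimates. Ours adapts two ideas from branching random walks. One is to embed a supercritical branching process by a first moment bound, as in Biggins \cite{Big77}. The other is to vary the parameter slowly from one generation to the next, as Attia and Barral \cite{AB14} do. Property (iii) is the analogue of their zero--infinity law.

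We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on the fixed parameters and may change between lines.

\section{Preliminaries}\label{sec:prel}
\subsection{Generalized $\SLE_\kappa(\rho)$ processes}\label{sec:def}
We recall the construction of \cite{She09}; see also \cite{MSW17}. Take $\sqrt\kappa$ times an instantaneously reflecting Bessel process of dimension $2-\alpha$, started at $0$. Give its excursions independent signs, positive with probability $p$, and call the resulting diffusion $D$. Let $(\F_t)$ be its augmented filtration, and let $B$ be the Brownian motion with $d(D_t^2)=\kappa(2-\alpha)dt-2\sqrt\kappa D_t\,dB_t$. If $\rho\ne-2$, set
\[
O_t=\frac2{\rho+2}(D_t+\sqrt\kappa B_t),\qquad m=\frac{2(2p-1)}{\rho+2}.
\]
If $\rho=-2$, then $D=-\sqrt\kappa B$. Let $\ell$ be the local time for which $|D|-\ell$ is a martingale, and set
\[
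O_t=\mathrm{P.V.}\!\int_0^t\frac{2\,dr}{D_r}+m\ell_t
=\frac4\kappa\Big(D_t\log|D_t|-D_t-\int_0^t\log|D_r|\,dD_r\Big)+m\ell_t.
\]
In both cases $W=O-D$. Off the zero set of $D$ we have the usual equations $dO=2\,dt/D$ and $dW=\sqrt\kappa\,dB-\rho\,dt/D$.

Write $\omega=(D,W)$ and $\omega^{\sigma,\lambda}(t)=\lambda^{-1}(\omega(\sigma+\lambda^2t)-\omega(\sigma))$. The strong Markov property and scaling give the \emph{renewal property}. Namely, let $\sigma$ be a stopping time with $D_\sigma=0$ on $\{\sigma<\infty\}$, and let $\lambda>0$ be $\F_\sigma$-measurable. Then on $\{\sigma<\infty\}$ the conditional law of $\omega^{\sigma,\lambda}$ given $\F_\sigma$ is the law of $\omega$.

We also have a \emph{zero--one law}: any event $G$ invariant under $\omega\mapsto\omega^{0,2}$ is trivial. Indeed, $\E|1_G-\prob(G|\F_t)|$ is unchanged when $t$ is multiplied by $4$, and it tends to $0$ as $t\to\infty$. It therefore vanishes for all $t>0$, and Blumenthal's law applies.

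For $x>0$ and $t<T_x$ define
\[
f_t=g_t(x)-W_t,\qquad v_t=g_t(x)-O_t,\qquad L_t=-\log g_t'(x)=\int_0^t\frac{2\,dr}{f_r^2}.
\]
We display the argument $x$ only when needed. Note that $g_t'(x)$ decreases in $t$ and increases in $x$. At the zeros of $D$ we have $v=f$, and elsewhere $dv=-2v\,dt/(fD)$. Hence $v>0$, and $v$ increases during negative excursions. Put
\[
w_t=\frac{f_t}{v_t},\qquad y_t=\log w_t,\qquad \xi_t=\log\frac{xg_t'(x)}{f_t},\qquad\bar\xi_t=\max_{r\le t}\xi_r.
\]
The processes $y$ and $D$ have the same sign. Off their zero set, It\^o's formula gives
\begin{gather}
dw=\Big(\frac2w+\frac{\rho+2}{w-1}\Big)\frac{dt}{v^2}-\frac{\sqrt\kappa}v\,dB,\label{dw}\\
dy=\Big(1-\frac\kappa4+\frac{\rho+2}2\,\frac w{w-1}\Big)dL-\frac{\sqrt\kappa}f\,dB,\qquad d(\xi+y)=\frac{dL}{w-1}.\label{dy}
\end{gather}
Finally, let $\sigma<T_x$, let hats refer to the Loewner chain of $\omega^{\sigma,\lambda}$, and let $\hat x=f_\sigma(x)/\lambda$. Then
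\begin{equation}\label{add}
f_{\sigma+\lambda^2t}(x)=\lambda\hat f_t(\hat x),\qquad
(\xi,L)_{\sigma+\lambda^2t}(x)=(\xi,L)_\sigma(x)+(\hat\xi,\hat L)_t(\hat x).
\end{equation}

\subsection{Distance to the hull}
In general $O_t$ is not the image of the rightmost real point of $K_t$, so it does not determine the conformal radius at $x$. The following deterministic estimate takes its place. Let
\[
\Lambda_t=e^{\bar\xi_t}+\int_0^te^{\xi_r}dL_r\le e^{\bar\xi_t}(1+L_t).
\]

\begin{lem}\label{distlem}
For $t<T_x$,
\begin{equation}\label{dist}
\frac x{2\Lambda_t}\le\dist(x,K_t)\le4xe^{-\xi_t}\min(1,e^{-y_t}).
\end{equation}
If $x'$ is real and $|x'-x|\le x/(4\Lambda_t)$, then $t<T_{x'}$. Moreover, on $[0,t]$ the values of $\xi$, $L$ and $y$ at $x'$ differ from those at $x$ by at most an absolute constant $C_0$.
\end{lem}
\begin{proof}
Let $z\in\mathbb C$ with $0<|z-x|<x/(2\Lambda_t)$, and put $\Delta_r=g_r(z)-g_r(x)$. Then $|\Delta_0|<f_0/2$, and the Loewner equation gives
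\[
d\,\frac{g_r'(x)}{\Delta_r}=-\frac{g_r'(x)}{f_r+\Delta_r}\,dL_r.
\]
If $r\le t$ and $|\Delta|\le f/2$ on $[0,r]$, it follows that
\[
\frac{g_r'(x)}{|\Delta_r|}\ge\frac1{|z-x|}-\frac2x\int_0^re^{\xi}\,dL>\frac2xe^{\xi_r}=\frac{2g_r'(x)}{f_r}.
\]
So $|\Delta|<f/2$ throughout $[0,t]$, and $T_z>t$. This proves the lower bound.

For $r\le t$, the functions $g_r-W_r$ and $g_r-O_r$ are univalent in the disc of radius $\dist(x,K_t)$ about $x$. They have no zeros there, since they are positive at real points and nonreal elsewhere. Koebe's one-quarter theorem gives the upper bound. On the concentric disc of half the radius, a univalent function without zeros varies in modulus by a bounded factor, and so does its derivative. This gives the last claim.
\end{proof}

\begin{lem}\label{char}
We have $x\in V_\beta$ if and only if $\bar\xi_t\to\infty$ and $L_t/\bar\xi_t\to\beta$ as $t\uparrow T_x$.
\end{lem}
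\begin{proof}
The distance is monotone in $t$, so \eqref{dist} gives, with $C=C(x)$,
\[
\bar\xi_t-C\le-\log\dist(x,K_t)\le\bar\xi_t+\log(1+L_t)+C.
\]
Under either condition of the lemma, $\tau_s<T_x$ for all $s$ and $\tau_s\uparrow T_x$. The outer terms are continuous in $t$, so for large $s$ their values at $\tau_s$ enclose $s$. Under either condition this implies $\bar\xi_{\tau_s}/s\to1$. The equivalence now follows from the monotonicity of $\bar\xi$ and $L$.
\end{proof}

\subsection{Local martingales}
From here to the end of Section \ref{sec:branch} we assume $\hat n>0$. For $\gamma>0$ define
\[
\mu=\frac{\gamma+n-\hat n}2+\frac2\kappa,\qquad h=\frac\kappa4\mu(\mu+1)-\mu,\qquad u=\frac\kappa4\big((1-\alpha)\mu+n(n+\gamma)\big),\qquad\zeta=h-u.
\]
Using $b=1-\kappa\alpha/4$, we can rewrite the last two as
\begin{equation}\label{uz}
u=\frac{A\gamma}2+\frac{2Ab}\kappa+1-(1+n)\Big(1-\frac{\kappa n}4\Big),\qquad\zeta=\frac{\kappa\gamma^2}{16}-\frac{b^2}\kappa.
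\end{equation}
Consequently, for all real $\beta$,
\begin{equation}\label{leg}
1-d(\beta)=\sup_{\gamma>0}(u-\beta\zeta),
\end{equation}
and for $\beta>0$ the supremum is attained at $\gamma=4A/(\kappa\beta)$. Let $q=\gamma+1-\hat n>0$ and
\[
J(w)=\int_0^{w\wedge1}r^{q-1}(1-r)^{\hat n-1}(w-r)^n\,dr,\qquad\Phi(w)=w^{-\mu}\frac{J(w)}{J(1)}.
\]
The next lemma is proved in the appendix.

\begin{lem}\label{Phi}
The function $\Phi$ is positive and continuous on $(0,\infty)$. It satisfies $\Phi(w)\asymp w^{n-\mu}$ for $w\ge1$ and $\Phi(w)\asymp w^{q+n-\mu}$ for $w\le1$. For $w\ne1$ it is smooth and
\begin{equation}\label{ode}
\frac\kappa2\Phi''+\Big(\frac2w+\frac{\rho+2}{w-1}\Big)\Phi'+\Big(\frac{2u}{w(w-1)}-\frac{2h}{w^2}\Big)\Phi=0.
\end{equation}
There are constants $c_0,c_1,c_\pm$, with $c_1=0$ unless $\alpha=1$, such that
\begin{equation}\label{exp}
\Phi(1+z)=1+c_0z+c_1z\log|z|+c_\pm|z|^\alpha+o(|z|^\alpha),\qquad z\to0^\pm.
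\end{equation}
Finally, as $\epsilon\downarrow0$,
\begin{equation}\label{glue}
p\,\Phi(1+\epsilon)+(1-p)\Phi(1-\epsilon)+um\epsilon=1+o(\epsilon^\alpha).
\end{equation}
\end{lem}

Define
\[
M_t(x)=g_t'(x)^h(x/v_t)^u\,\Phi(w_t)=e^{u\xi_t-\zeta L_t}\,w_t^u\Phi(w_t).
\]
Then $M_0=1$, and $M_t=e^{u\xi_t-\zeta L_t}$ whenever $D_t=0$. At all times $t<T_x$,
\begin{equation}\label{logM}
|\log M_t-u\xi_t+\zeta L_t|\lesssim1+|y_t|.
\end{equation}
Let $\varsigma_R$ be the first time that $\max(|\xi|,|y|,L)=R$. Up to this time $f=xe^{-\xi-L}$, $v$, their reciprocals and $t=\frac12\int f^2dL$ are all bounded. So $\varsigma_R$ is bounded, $\varsigma_R<T_x$, and $\varsigma_R\uparrow T_x$.

\begin{prop}\label{mart}
For each $R$, the process $M_{t\wedge\varsigma_R}$ is a bounded martingale.
\end{prop}
\begin{proof}
It suffices to show that $\E[M_\sigma]=1$ for each stopping time $\sigma\le\varsigma_R$. Let $\epsilon$ be small and $t_0=0$. Let $t_k^+$ be the first time after $t_k$ at which $|D|=\epsilon$, and let $t_{k+1}$ be the next zero of $D$. Up to time $\sigma$ we have $|D|\le C$. Started from $\epsilon$, the process $|D|$ reaches $2C$ before $0$ with probability $(\epsilon/2C)^\alpha$. Therefore
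\begin{equation}\label{count}
\E\,\#\{k:t_k<\sigma\}\lesssim\epsilon^{-\alpha}.
\end{equation}
By \eqref{dw}, \eqref{ode} and It\^o's formula, $M$ has no drift off the zeros of $D$. Since it is bounded and continuous, its increments over $[t_k^+\wedge\sigma,t_{k+1}\wedge\sigma]$ have mean zero. It remains to treat the intervals $[t_k,t_k^+]$.

Condition on $\F_{t_k}$. Then $D_{t_k^+}=\epsilon$ with probability $p$. By optional stopping, together with symmetry when $\rho=-2$, the increment $O_{t_k^+}-O_{t_k}$ has mean $m\epsilon$. The law of
\[
\epsilon^{-1}\sup_{t_k\le t\le t_k^+}\big(\sqrt{t-t_k}+|O_t-O_{t_k}|\big)
\]
does not depend on $\epsilon$ or $k$. It has moments of all orders, by the formulas for $O$ and the Burkholder--Davis--Gundy inequality. Here we use that the exit time of $D$ from $(-1,1)$ has all moments. For $\rho=-2$, so does $\int\log^2|D|\,dt$ up to that time, by the occupation formula.

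Fix $\eta\in(\alpha/2,1)$. Let $t_k^*$ be the minimum of $t_k^+$ and the first time that $\sqrt{t-t_k}+|O_t-O_{t_k}|=\epsilon^\eta$. Then $\prob(t_k^*<t_k^+|\F_{t_k})\lesssim\epsilon^4$. Suppose that $t_k<\sigma$, and write $v=v_{t_k}$. On $[t_k,t_k^*]$ both $g_t(x)$ and $g_t'(x)$ change by $O(\epsilon^{2\eta})$. Hence
\[
v_t=v-(O_t-O_{t_k})+O(\epsilon^{2\eta}),\qquad w_t=1+\frac{D_t}{v}\big(1+O(\epsilon^\eta)\big).
\]
We have $1+\eta>2\eta>\alpha$. So on $\{t_k^*=t_k^+\}$, the expansion \eqref{exp} gives
\[
\frac{M_{t_k^*}}{M_{t_k}}=\Phi\Big(1+\frac{D_{t_k^+}}v\Big)+u\,\frac{O_{t_k^+}-O_{t_k}}v+o(\epsilon^\alpha),
\]
with a uniform error. By Cauchy--Schwarz, the event $\{t_k^*<t_k^+\}$ contributes $O(\epsilon^2)$ to the conditional mean of either side. Now \eqref{glue}, applied with $\epsilon/v$, shows that $\E[M_{t_k^*}-M_{t_k}|\F_{t_k}]=o(\epsilon^\alpha)$ uniformly on $\{t_k<\sigma\}$. By \eqref{count}, the sum of these increments over $\{k:t_k<\sigma\}$ has mean $o(1)$.

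Finally, replace $t_k^*$ by $t_k^+\wedge\sigma$ in this sum. The terms with $t_k^*<t_k^+$ change its mean by $O(\epsilon^{4-\alpha})$. At most one other term changes, namely the one whose interval contains $\sigma$, and it changes by $o(1)$ uniformly. Thus $\E[M_\sigma]=1+o(1)$, and we let $\epsilon\to0$.
\end{proof}

\section{One-point estimate}\label{sec:one}
Fix $\beta>0$ and take $\gamma=4A/(\kappa\beta)$. We sample $(\xi,L)$ at suitable zeros of $D$, which gives a random walk, and we weight this walk by $M$. By scaling, the laws in this section do not depend on $x$. Let $\sigma_1$ be the first zero of $D$ in $[\varsigma_1,\infty)$, and let $Z(t)=L_t+\sup_{r\le t}(|\xi_r|+|y_r|)$.

\begin{lem}\label{step}
The measure $\prob^*=M_{\sigma_1}1\{\sigma_1<T_x\}\,\prob$ is a probability measure. Moreover $\E^*[Z(\sigma_1)]<\infty$ and $\E^*[L_{\sigma_1}]=\beta\,\E^*[\xi_{\sigma_1}]>0$.
\end{lem}
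\begin{proof}
For $R>1$ let $\prob_R=M_{\varsigma_R}\prob$. Consider $y$ between the times $\varsigma_1$ and $\sigma_1\wedge\varsigma_R$, with $L$ as the clock. By \eqref{dy} and Girsanov's theorem, under $\prob_R$ it follows the diffusion with generator
\[
\frac\kappa4\,S\,\partial_y\big(S^{-1}\partial_y\big),\qquad S(y)=w^{1-4/\kappa}|w-1|^{\alpha-1}\Phi(w)^{-2},\quad w=e^y.
\]
By Lemma \ref{Phi}, $S(y)$ is comparable to $|y|^{\alpha-1}$ near $0$, to $e^{\gamma y}$ near $+\infty$, and to $e^{(q+n)|y|}$ near $-\infty$. So the scale function $\Sigma(y)=\int_0^yS$ grows exponentially in both directions. Started from $0<|y_0|\le1$, the diffusion therefore hits $0$, and its maximal modulus before then has an exponential tail. Its Green's function, with killing at $0$, is at most
\[
\frac4\kappa\,\frac{\min(|\Sigma(y_0)|,|\Sigma(y)|)}{S(y)}\lesssim\min(|y|,e^{-c|y|})
\]
for some $c>0$. Hence $\int(1+|w-1|^{-1})\,dL$, taken up to the hitting time of $0$, has mean bounded uniformly in $y_0$. With the second equation in \eqref{dy}, this gives $\E_R[Z(\sigma_1\wedge\varsigma_R)]\le C$ for all $R$. In particular,
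\[
1-\E[M_{\sigma_1};\sigma_1\le\varsigma_R]=\prob_R(\varsigma_R<\sigma_1)\le C/R.
\]
Letting $R\to\infty$ proves the first two claims.

The time $\sigma_1$ does not depend on $\gamma$. Applying the first claim with another parameter $\tilde\gamma$ gives $\E^*[\exp\{(\tilde u-u)\xi_{\sigma_1}-(\tilde\zeta-\zeta)L_{\sigma_1}\}]=1$. By Jensen's inequality, the function $\tilde\gamma\mapsto\tilde u\,\E^*[\xi_{\sigma_1}]-\tilde\zeta\,\E^*[L_{\sigma_1}]$ is maximal at $\gamma$. Differentiating \eqref{uz}, we get $\frac A2\E^*[\xi_{\sigma_1}]=\frac{\kappa\gamma}8\E^*[L_{\sigma_1}]$. Since $L_{\sigma_1}>0$, the last claim follows.
\end{proof}

\begin{prop}\label{onept}
For each $\beta>0$ there is $C_\beta\ge1$ with the following property. For every $\epsilon>0$, all sufficiently large $s$ and every $x>0$, there is a stopping time $\sigma$ with
\[
\prob(\sigma<\infty)\ge e^{-(1-d(\beta)+\epsilon)s},
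\]
such that on $\{\sigma<\infty\}$ we have $\sigma<T_x$, $D_\sigma=0$ and
\begin{equation}\label{good}
|\xi_\sigma-s|\le\epsilon s,\qquad|L_\sigma-\beta s|\le\epsilon s,\qquad\Lambda_\sigma\le C_\beta e^{\xi_\sigma},\qquad g_\sigma(x)\le C_\beta x.
\end{equation}
\end{prop}
\begin{proof}
Put $\sigma_0=0$. As long as $\sigma_j<T_x$, define $\sigma_{j+1}$ by restarting the definition of $\sigma_1$ at time $\sigma_j$, as in \eqref{add}. Write $X_j=\xi_{\sigma_j}$, and let $Z_j$ be the copy of $Z(\sigma_1)$ belonging to the $j$th step. By the renewal property, $\prob_k^*=M_{\sigma_k}1\{\sigma_k<T_x\}\prob$ is a probability measure. Under it the first $k$ steps are independent, each with law $\prob^*$.

From the definition of $\Lambda$ and the identity $dg_t(x)=f\,dL=xe^{-\xi-L}dL$, we obtain
\[
e^{-X_k}\Lambda_{\sigma_k}\le\sum_{j=1}^ke^{X_{j-1}-X_k+2Z_j},\qquad\frac{g_{\sigma_k}(x)}x\le1+\sum_{j=1}^ke^{-X_{j-1}+2Z_j}.
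\]
Reverse the order of the steps in the first sum. We see that both quantities are stochastically dominated by $1+\sum_{j\ge1}e^{-X_j+3Z_j}$, formed from an infinite sequence of independent steps. By Lemma \ref{step}, $X_j/j$ has a positive limit and $Z_j/j\to0$, so this series converges almost surely. We may thus choose $C_\beta$ so that, for all $k$, the last two bounds in \eqref{good} hold at $\sigma_k$ with $\prob_k^*$-probability at least $3/4$.

Let $k=\lfloor s/\E^*[\xi_{\sigma_1}]\rfloor$ and $\epsilon'=\epsilon/(2+2|u|+2|\zeta|)$. Let $H$ be the event that $\sigma_k<T_x$ and that \eqref{good} holds at $\sigma_k$ with $\epsilon'$ in place of $\epsilon$. By the law of large numbers, $\prob^*_k(H)\ge1/2$ for large $s$. By \eqref{leg}, $M_{\sigma_k}\le e^{(1-d(\beta)+\epsilon/2)s}$ on $H$. So we may take $\sigma=\sigma_k$ on $H$ and $\sigma=\infty$ otherwise.
\end{proof}

\section{Branching estimate}\label{sec:branch}
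\subsection{Cells and rules}
When the stopping time of Proposition \ref{onept} is finite, the process starts afresh near $x$, and we can search for new points on a smaller scale. The resulting family tree is not a Galton--Watson tree, since the search near one point affects which later points are found. However, we can arrange that the searches occupy disjoint time intervals, and this is enough.

A \emph{cell} is a pair $(\sigma,x)$ with $\sigma<T_x$ and $D_\sigma=0$. Its \emph{path} is $\omega^{\sigma,\lambda}$, where $\lambda=f_\sigma(x)$. For $\theta\in(0,1]$ let $\chi_\theta=\inf\{t:W_t=1/\theta\}$. The \emph{$\theta$-interval} and the \emph{$\theta$-life} of the cell are
\[
f_\sigma^{-1}\big(\lambda[1,1+\theta]\big)\qquad\text{and}\qquad\big[\sigma,\ \sigma+\lambda^2\chi_\theta(\omega^{\sigma,\lambda})\big].
\]

A \emph{$(\theta,\theta')$-rule} $\cR$ is a list, of fixed finite length, of stopping times $\sigma_i$ and $\F_{\sigma_i}$-measurable points $x_i$. The pairs with $\sigma_i<\infty$ are called \emph{selected}. We require that
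\begin{itemize}
\item the selected pairs are cells;
\item their $\theta'$-intervals are disjoint subsets of $[1,1+\theta]$;
\item their $\theta'$-lives are disjoint subsets of $[0,\chi_\theta]$ and occur in the order of the list.
\end{itemize}
The rule has \emph{profile} $(s,l;r)$, where $s,l,r\ge0$, if for every selected cell
\[
|\xi_{\sigma_i}-s|\le r,\qquad\bar\xi_{\sigma_i}\le s+r,\qquad|L_{\sigma_i}-l|\le r
\]
at all points of its $\theta'$-interval.

Given also a $(\theta',\theta'')$-rule $\cR'$, we can apply $\cR'$ to the path of each cell selected by $\cR$ and transfer the result back by \eqref{add}. Listing the new cells lexicographically, we obtain a $(\theta,\theta'')$-rule $\cR\cR'$. By \eqref{add}, profiles add under this composition.

Let $\#\cR$ be the number of selected cells. For $G\in\F_{\chi_{\theta'}}$, let $\#_G\cR$ be the number of those whose path belongs to $G$. Both numbers are $\F_{\chi_\theta}$-measurable.

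\begin{lem}\label{thin}
We have $\prob(\#_G\cR\ge1)\ge\prob(\#\cR\ge1)\prob(G)$. Moreover, for $N>0$,
\[
\prob\big(\#\cR\ge N,\ \#_G\cR<N\prob(G)/2\big)\le e^{-N\prob(G)/8}.
\]
\end{lem}
\begin{proof}
Let $I_j$ be the indicator that the path of the $j$th selected cell is in $G$. If there is no $j$th cell, let $I_j$ be an extra independent Bernoulli variable with mean $\prob(G)$. The time of the $j$th cell is a stopping time. If it is finite, then the lives of the earlier cells are over, so $I_1,\dots,I_{j-1}$ are known. By the renewal property, the $I_j$ are independent with mean $\prob(G)$, and $I_1$ is independent of $\{\#\cR\ge1\}$. This gives the first claim. The second is Chernoff's bound for $I_1+\dots+I_{\lceil N\rceil}$.
\end{proof}

\subsection{From the first moment to many cells}
Put $\theta_\beta=1/(4C_\beta)$.

\begin{lem}\label{basic}
Let $0<\epsilon<d(\beta)\wedge1$ and $\theta,\theta'\le\theta_\beta$. For all large $s$ there is a $(\theta,\theta')$-rule $\cR$ with profile $(s,\beta s;\epsilon s)$ and $\E[\#\cR]\ge e^{(d(\beta)-\epsilon/2)s}$. If $\theta=\theta'$, it also satisfies
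\[
\inf_{j\ge1}\prob\big(\#\cR^j\ge e^{(d(\beta)-\epsilon)sj}\big)>0.
\]
\end{lem}
\begin{proof}
Let $\eta=\epsilon/12$, $\Delta=e^{-(1-4\eta)s}$, and $x_i=1+i\Delta$ for $0\le i<\lfloor\theta/\Delta\rfloor$. Let $\sigma_i$ be the stopping time of Proposition \ref{onept} for the point $x_i$, with $\eta$ in place of $\epsilon$. The bound on the mean follows at once. We check that this is a rule when $s$ is large.

Since $g_t'$ is increasing on the unswallowed half-line, the $\theta'$-interval of a selected cell has length at most
\[
\theta'x_ie^{-\xi_{\sigma_i}}\le\min\big(x_i/(4\Lambda_{\sigma_i}),\,2e^{-(1-\eta)s}\big)<\Delta.
\]
Its left endpoint is $x_i$. So the intervals are disjoint subsets of $[1,1+\theta]$. The profile follows from \eqref{good}, Lemma \ref{distlem} and the bound $\bar\xi\le\log\Lambda$.

Every selected cell has $f_{\sigma_i}(x_i)\le\bar\lambda:=2e^{-(1+\beta-2\eta)s}$. For $t\le\sigma_i$ we have $W_t<g_t(x_i)\le2C_\beta$. Hence $W\le2C_\beta+\bar\lambda/\theta'<1/\theta$ until the end of the life of the cell, and this life is contained in $[0,\chi_\theta]$. Now let $i<j$ both be selected. For $t\le\sigma_i$,
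\[
f_t(x_j)\ge\Delta\,g'_t(x_i)\ge e^{-(1+\beta-3\eta)s}=\tfrac12e^{\eta s}\bar\lambda.
\]
During the life of cell $i$, $g_t(x_j)$ increases and $W_t-W_{\sigma_i}\le\bar\lambda/\theta'$. So $f_t(x_j)>\bar\lambda$ up to the end of that life, and $\sigma_j$ comes later. Thus $\cR$ is a rule.

Let $\theta=\theta'$ and $K=e^{(d(\beta)-\epsilon)s}$. Since $\#\cR\le e^s$,
\[
\E[\#\cR]=\sum_{1\le N\le e^s}\prob(\#\cR\ge N)\le(1+s)\max_{1\le N\le e^s}N\,\prob(\#\cR\ge N).
\]
Take a maximizing $N$ and put $a=\prob(\#\cR\ge N)$. For large $s$ we have $Na\ge4K$. Then $a\ge e^{-s}$, and so $e^{-Na/16}\le e^{-K/4}\le a/2$.

Let $G_j=\{\#\cR^j\ge K^j\}$, with $G_0$ the sure event. If $\prob(G_j)\ge a/2$, then Lemma \ref{thin} gives
\[
\prob(G_{j+1})\ge\prob(\#_{G_j}\cR\ge K)\ge a-e^{-Na/16}\ge a/2.
\]
The claim follows by induction.
\end{proof}

The next proposition handles several values of $\beta$ together, with a probability that does not depend on them.

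\begin{prop}\label{many}
Suppose that $\sup d>0$. There are $\theta,a_0>0$ with the following property. For every finite $\cB\subset\{d>0\}$, every $\epsilon>0$ and all large $s$, there are $(\theta,\theta)$-rules $\cR_\beta$, $\beta\in\cB$, with profiles $(s,\beta s;\epsilon s)$, such that
\[
\prob\big(\#\cR_\beta\ge e^{(d(\beta)-\epsilon)s}\text{ for all }\beta\in\cB\big)\ge2a_0.
\]
\end{prop}
\begin{proof}
Fix $\beta_*$ with $d(\beta_*)>0$ and let $\theta=\theta_{\beta_*}$. Lemma \ref{basic} gives a $(\theta,\theta)$-rule $\mathcal Q$ and $a_0>0$ such that $\prob(\#\mathcal Q^i\ge2^i)\ge3a_0$ for all $i$.

We may assume that $\epsilon$ is small. For $\beta\in\cB$ let $\theta'=\theta\wedge\theta_\beta$. Lemma \ref{basic}, applied to $\beta_*$, gives a $(\theta,\theta')$-rule $\mathcal U$ and a $(\theta',\theta)$-rule $\mathcal U'$. Each of them selects a cell with positive probability. Applied to $\beta$ and $\epsilon/2$, it gives a $(\theta',\theta')$-rule $\cR$ with some profile $(s_\beta,\beta s_\beta;\epsilon s_\beta/2)$. Put $j=\lfloor s/s_\beta\rfloor$ and
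\[
H_\beta=\big\{\#(\mathcal U\cR^j\mathcal U')\ge c\,e^{(d(\beta)-\epsilon/2)s_\beta j}\big\}.
\]
Apply the second part of Lemma \ref{thin} to $\cR^j$ with $G=\{\#\mathcal U'\ge1\}$, and then the first part to $\mathcal U$. This shows that, for some $c>0$, we have $\prob(H_\beta)\ge c$ for all $\beta\in\cB$ and all large $s$.

Choose $i$ with $|\cB|\exp(-2^ic/8)\le a_0$. By Lemma \ref{thin}, with probability at least $2a_0$ we have $\#_{H_\beta}\mathcal Q^i\ge1$ for every $\beta\in\cB$. Take $\cR_\beta=\mathcal Q^i\mathcal U\cR^j\mathcal U'$. The factors other than $\cR^j$ do not depend on $s$, so the profile and the number of cells are as claimed for large $s$.
\end{proof}

\section{Dimension spectrum}\label{sec:dim}
\subsection{Upper bound}
For $x\in V_\beta$ let $t_k=t_k(x)$ be the first time that $\xi=k$. By Lemma \ref{char},
\begin{equation}\label{tk}
L_{t_k}=\beta k+o(k),\qquad\Lambda_{t_k}=O(ke^k).
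\end{equation}
To use \eqref{logM} we must also control $y_{t_k}$. This is where free points have to be excluded.

\begin{lem}\label{ysmall}
Almost surely, $y_{t_k}(x)=o(k)$ for all $\beta$ and all $x\in V_\beta^\bullet$.
\end{lem}
\begin{proof}
By scaling we may take $x\in[1,2]$. By \eqref{dist}, $e^{\xi+y}\le8\Lambda$, so $y_{t_k}\le O(\log k)$. It remains to bound $y_{t_k}$ from below.

For fixed $x'$, the process $Y_t=\int_0^tdB/f(x')$ is a Brownian motion run on the clock $L(x')/2$. Let $\mathscr D_k=[1,2]\cap e^{-2k}\mathbb Z$. We take a union bound of Gaussian tails over $x'\in\mathscr D_k$ and over the subintervals of $[0,k^2]$ with integer endpoints. By the Borel--Cantelli lemma, for a large constant $C$, almost surely for all large $k$ and all $x'\in\mathscr D_k$,
\begin{equation}\label{mod}
|Y_{r'}-Y_r|\le C\sqrt{k(1+L_{r'}-L_r)}\qquad\text{whenever }r<r'<T_{x'}\text{ and }L_{r'}\le k^2.
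\end{equation}

Suppose that $x\in V_\beta^\bullet$, $\epsilon\in(0,1)$, and $y_{t_j}\le-\epsilon j$ for arbitrarily large $j$. For such a $j$, let $t'$ be the end of the negative excursion containing $t_j$. Then $t'<T_x$. Otherwise $T_x$ would be finite and $v$ would increase on $[t_j,T_x)$, giving $D_{T_x}\le-v_{t_j}<0$, so that $x$ would be free.

Choose $k\ge j$ with $t_k\le t'<t_{k+1}$. By \eqref{dy}, $\xi+y$ decreases during the excursion, so $y_{t_k}\le-\epsilon j-(k-j)\le-\epsilon k$. Let $x'\in\mathscr D_k$ be nearest to $x$. If $j$ is large, \eqref{tk} shows that Lemma \ref{distlem} applies to $x'$ up to time $t_{k+1}$. So on $[t_k,t']$ the process $y(x')$ goes from below $-\epsilon k+C_0$ to $0$. On this interval $L(x')$ stays below $k^2$ and increases by $o(k)$.

The drift coefficient of $y$ in \eqref{dy} is bounded on $\{y\le-1\}$. Applying \eqref{mod} from $t_k$ until $y(x')$ reaches $-1$, we get $\epsilon k-C_0-1\le o(k)$. This is impossible for large $j$.
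\end{proof}

Lemma \ref{ysmall} did not use that $\hat n>0$, and it settles the exceptional case $\rho>-2$, $p=0$. There $O_t=\int_0^t2\,dr/D_r\le0$, so $v_t\ge x$. Since $f_{t_k}\le xe^{-k}$, we get $y_{t_k}\le-k$. Hence every $V_\beta^\bullet$ is empty.

\begin{thm}\label{UB}
Let $\hat n>0$. Almost surely the following holds for every $\beta$. If $d(\beta)<0$, then $V_\beta^\bullet=\emptyset$. If $d'>d(\beta)\ge0$, then $V_\beta^\bullet$ is a countable union of sets of upper box dimension at most $d'$.
\end{thm}
\begin{proof}
Again it suffices to consider $[1,2]$. For rational $\gamma,c>0$ let
\[
F_k=\Big\{x\in[1/2,3]:\sup_{t<T_x}M_t(x)\ge e^{ck}\Big\}.
\]
By Proposition \ref{mart} and the maximal inequality, the Lebesgue measure $|F_k|$ has mean at most $3e^{-ck}$. So almost surely, for all such $\gamma$ and $c$, we have $|F_k|\le k^2e^{-ck}$ for large $k$.

Now let $\beta$ be arbitrary. We may assume $d(\beta)<1$. Take $\eta>0$ and a rational $c\in(0,1-d(\beta))$. By \eqref{leg} there is a rational $\gamma$ with $u-\beta\zeta>c$. Let $x\in V^\bullet_\beta\cap[1,2]$ and $r_k=e^{-(1+\eta)k}$. By \eqref{logM}, \eqref{tk} and Lemmas \ref{distlem} and \ref{ysmall},
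\[
\log M_{t_k(x)}(x')=(u-\beta\zeta)k+o(k)\qquad\text{uniformly for }|x'-x|\le r_k.
\]
Thus $x$ belongs to one of the sets $E_l=\{x:[x-r_k,x+r_k]\subset F_k\text{ for all }k\ge l\}$. For large $k$, the $r_k$-neighbourhood of $E_l$ has measure at most $k^2e^{-ck}$. So $E_l$ is empty if $c>1+\eta$, and otherwise it has upper box dimension at most $1-c/(1+\eta)$. Take $\eta$ small and $c$ close to $1-d(\beta)$, or $c$ large if $d(\beta)=-\infty$.
\end{proof}

For $d(\beta)\ge0$ the theorem gives $\dim_PV_\beta^\bullet\le d(\beta)$. It also gives $\mathcal H^\varphi(V_\beta^\bullet)=0$ when $\ind\varphi>d(\beta)$. To see this, choose $d(\beta)<d'<d''<\ind\varphi$. There are arbitrarily small $r$ with $\varphi(r)\le r^{d''}$, and each of the countably many sets can be covered by $o(r^{-d''})$ intervals of length $r$.

\subsection{Lower bound}
Say that a family $(E_\beta)$ is \emph{large for} $d$ if the following two conditions hold. First, $\dim_HE_\beta\ge d(\beta)$ for all $\beta$. Second, $\mathcal H^\varphi(E_\beta)=\infty$ whenever $\ind\varphi\le d(\beta)<\sup d$. This property is preserved by bi-Lipschitz maps, because $\varphi$ and $\varphi(c\,\cdot)$ have the same index.

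\begin{thm}\label{LB}
Let $\hat n>0$ and $\sup d>0$. Almost surely there are infinitely many $i\ge1$ for which the family $(V_\beta^\bullet\cap[2^{-i},2^{1-i}])$ is large for $d$.
\end{thm}
\begin{proof}
We construct an event $G$ of positive probability on which $(V_\beta^\bullet\cap[1,2])$ is large. The event that $\omega^{0,2^{-i}}\in G$ for infinitely many $i$ then has positive probability. By the zero--one law it has probability one, which proves the theorem.

\emph{The event.} Let $\theta$ and $a_0$ be as in Proposition \ref{many}. Choose nonempty finite sets $\cB_1\subseteq\cB_2\subseteq\dots$ whose union is a dense subset of $\{d>0\}$, numbers $\epsilon_k\to0$, and $s_k=k+k_0$. We take $k_0$ large and let $(\cB_k,\epsilon_k)$ stay constant over long stretches. In this way we can ensure that Proposition \ref{many} applies to each triple $(\cB_k,\epsilon_k,s_k)$, and that
\[
d\ge4\epsilon_k\text{ on }\cB_k,\qquad a_0e^{\epsilon_ks_k}\ge2,\qquad|\cB_k|\exp(-a_0e^{3\epsilon_ks_k}/8)\le a_0.
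\]
Call the resulting rules $\cR_{k,\beta}$, and let $N_k(\beta)=\lceil e^{(d(\beta)-2\epsilon_k)s_k}\rceil$. Let $G_{l+1,l}$ be the sure event, and for $k\le l$ put
\[
G_{k,l}=\big\{\#_{G_{k+1,l}}\cR_{k,\beta}\ge N_k(\beta)\text{ for all }\beta\in\cB_k\big\}\in\F_{\chi_\theta}.
\]
If $\prob(G_{k+1,l})\ge a_0$, then Proposition \ref{many} and Lemma \ref{thin} give $\prob(G_{k,l})\ge2a_0-a_0$. So all these events have probability at least $a_0$. They decrease in $l$, so $G_k=\bigcap_{l\ge k}G_{k,l}$ also has probability at least $a_0$. A rule selects only finitely many cells. Therefore, on $G_k$, we have $\#_{G_{k+1}}\cR_{k,\beta}\ge N_k(\beta)$ for all $\beta\in\cB_k$. We take $G=G_1$. The rest of the proof is deterministic.

\emph{Cantor sets.} Let $d(\beta)\ge0$. By concavity, $\beta$ lies in the closure of $\{d>0\}$. Take any sequence $\beta_k\in\cB_k$ converging to $\beta$. Keep $N_1(\beta_1)$ cells of $\cR_{1,\beta_1}$ with paths in $G_2$. Within each of them keep $N_2(\beta_2)$ cells of $\cR_{2,\beta_2}$ with paths in $G_3$, and so on. The $\theta$-intervals of these cells define a Cantor set $E\subset[1,2]$. Let $\nu$ be the probability measure on $E$ which gives equal mass to all intervals of the same generation.

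Put $S_k=\sum_{j\le k}s_j$ and $\delta_k=\sum_{j\le k}\epsilon_js_j=o(S_k)$. The cells of generation $k$ have profile $(S_k,\sum_{j\le k}\beta_js_j;\delta_k)$. Let $x\in E$, and let $\sigma^k$ be the time of the cell of generation $k$ whose interval contains $x$. Then $\bar\xi_{\sigma^k}(x)\sim S_k$ and $L_{\sigma^k}(x)\sim\beta S_k$. In particular $\sigma^k\uparrow T_x$. Since $S_{k+1}\sim S_k$, Lemma \ref{char} gives $x\in V_\beta$. The times $\sigma^k$ are zeros of $D$, so $x$ is not free. Hence $E\subset V_\beta^\bullet$.

If $I$ is an interval of generation $k$ and $\sigma$ is the time of its cell, then
\[
\log(1+\theta)=\int_I\frac{g'_\sigma(x)}{f_\sigma(x)}\,dx\le|I|\,e^{S_k+\delta_k}.
\]
So $|I|\ge r_k:=\log(1+\theta)e^{-S_k-\delta_k}$. An interval $U$ with $r_{k+1}\le|U|<r_k$ meets at most two intervals of generation $k$. It follows that
\begin{equation}\label{mass}
\nu(U)\le2\exp\Big\{-\sum_{j\le k}(d(\beta_j)-2\epsilon_j)s_j\Big\}.
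\end{equation}
As $\log(1/r_{k+1})\sim S_k$, the mass distribution principle gives $\dim_HE\ge d(\beta)$.

\emph{Gauges.} Suppose that $\ind\varphi\le d(\beta)<\sup d$. The numbers $r_k$ do not depend on the choice of $(\beta_j)$. There is a sequence $\eta_k\downarrow0$ such that $\varphi(r_{k+1})\ge e^{-(d(\beta)+\eta_k)S_k}$. By concavity, $\bigcup_k\cB_k$ contains points arbitrarily close to $\beta$ at which $d$ exceeds $d(\beta)$. We can therefore let $\beta_j\to\beta$ so slowly that
\[
d(\beta_j)-2\epsilon_j\ge d(\beta)+\eta_j+1/j\qquad\text{for all large }j.
\]
Then \eqref{mass} gives $\nu(U)\lesssim e^{-k}\varphi(|U|)$, and so $\mathcal H^\varphi(E)=\infty$.
\end{proof}

If $\sup d\le0$, no lower bound is required. This completes the proof of Theorem \ref{main}(a).

\subsection{Free collisions}
\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $D_t<f_t$ for $t<T_x$, a free point has $D_{T_x}<0$. So there are none when $p=1$. For $\kappa>4$, ordinary $\SLE_\kappa$ is the case $\rho=0$, $p=1$. Theorems \ref{UB} and \ref{LB} therefore apply to its sets $V_\beta$, with $d=d_{\kappa,0}$. We transfer them by absolute continuity.

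Fix rationals $t_0,\delta,R>0$, condition on $\F_{t_0}$, and suppose that $D_{t_0}<-\delta$. Consider the chain driven by $W_{t_0+\cdot}-W_{t_0}$. Until the excursion ends, $D$ is the image of the point $D_{t_0}$ under the centred maps of this chain. Stop the chain when this image reaches $-\delta$, or at time $R$ if that is earlier. The drift $-\rho/D$ is bounded until then. By Girsanov's theorem, the law of the stopped chain is equivalent to that of $\SLE_\kappa$ stopped by the same rule.

By \eqref{add} and Lemma \ref{char}, a point $x$ with $T_x>t_0$ lies in $V_\beta$ exactly when $f_{t_0}(x)$ lies in the corresponding set for the new chain. This is decided by the driving function up to the time when the point is swallowed. Also, $f_{t_0}$ is locally bi-Lipschitz on $\{x>0:T_x>t_0\}$.

Every free point is swallowed during one of these countably many stopped chains. For $\kappa\le4$, $\SLE_\kappa$ swallows no positive point \cite{RS05}, so there are no free points. For $\kappa>4$, the conclusion of Theorem \ref{UB} passes to $(V_\beta^\circ)$, with $d_{\kappa,0}$ in place of $d$.

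Finally let $\kappa>4$ and $p<1$. Take $t_0=1$ and work on the event $\{D_1<0\}$, which has positive probability. Choose an $\F_1$-measurable $z>0$ such that $[z,\infty)$ is contained in $f_1(\{x>0:T_x>1\})$. With positive probability, $\SLE_\kappa$ swallows $z$ before the negative point $D_1$ \cite{RS05}. At time $T_z$ its tip is the rightmost real point $z'\ge z$ of the hull, and its centred map sends $(z',\infty)$ onto $(0,\infty)$.

Apply the Markov property at $T_z$ and Theorem \ref{LB}. Since $T_r\to0$ as $r\downarrow0$ for $\SLE_\kappa$, the intervals in that theorem are swallowed within arbitrarily short times. We obtain a family, large for $d_{\kappa,0}$, in a compact subinterval of $(z,\infty)$ which is swallowed strictly before $D_1$. For suitable $\delta$ and $R$, this happens with positive probability before the stopping rule above takes effect. So $(V_\beta^\circ)$ is large for $d_{\kappa,0}$ on an event of positive probability. The zero--one law, applied to the union of the dyadic rescalings of this event, finishes the proof.
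\end{proof}

\appendix
\section{The function $\Phi$}
\begin{proof}[Proof of Lemma \ref{Phi}]
Write $F$ for the Gauss hypergeometric function and $\mathrm B$ for the beta function. Euler's integral \cite[15.3.1]{AS64} gives
\begin{equation}\label{JF}
J(w)=\begin{cases}
\mathrm B(q,\hat n)\,w^nF(-n,q;q+\hat n;1/w),&w\ge1,\\
\mathrm B(q,n+1)\,w^{q+n}F(1-\hat n,q;q+n+1;w),&w\le1.
\end{cases}
\end{equation}
In both lines, the third parameter exceeds the sum of the first two by $\alpha>0$. So $J$ is continuous at $1$. It is clearly positive, and the bounds on $\Phi$ follow.

By the definitions of $\mu$, $h$ and $u$, equation \eqref{ode} is equivalent to
\[
w(w-1)J''+\big[(1-\gamma-2n)w+\gamma+2n-\alpha\big]J'+n(n+\gamma)J=0.
\]
This is the hypergeometric equation with parameters $(-n,-n-\gamma;\alpha-\gamma-2n)$. The two lines of \eqref{JF} are among its standard solutions at $\infty$ and at $0$, respectively.

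Suppose that $\alpha\ne1$. By the connection formula \cite[15.3.6]{AS64}, on each side of $1$ the function $\Phi$ is a sum of two solutions of \eqref{ode}. One is analytic at $1$, and the other is $|w-1|^\alpha$ times an analytic function. The analytic solution has value $1$ at $w=1$. By \eqref{ode}, its derivative there is $c_0=-2u/(\rho+2)$. This gives \eqref{exp}, and the connection formula yields
\[
c_+=\frac{\Gamma(\hat n)\Gamma(-\alpha)}{J(1)\Gamma(-n)}=-K\sin(\pi n),\qquad
c_-=\frac{\Gamma(n+1)\Gamma(-\alpha)}{J(1)\Gamma(1-\hat n)}=K\sin(\pi\hat n),
\]
where $K=\Gamma(\hat n)\Gamma(n+1)\Gamma(-\alpha)/(\pi J(1))$. By \eqref{ndef}, $pc_++(1-p)c_-=0$. By the definition of $m$, $(2p-1)c_0+um=0$. These two identities give \eqref{glue}.

Suppose that $\alpha=1$. Then $n\in(0,1)$, $1-\hat n=n$, $q=\gamma+n$ and $u=\kappa nq/4$. Let $\psi=\Gamma'/\Gamma$ and $K=\psi(q+1)-\psi(1)-\psi(2)$. The logarithmic connection formula \cite[15.3.11]{AS64} gives
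\begin{align*}
\Phi(1+\epsilon)&=1+(n-\mu)\epsilon-nq\epsilon\big(\log\epsilon+K+\psi(1-n)\big)+o(\epsilon),\\
\Phi(1-\epsilon)&=1-(q+n-\mu)\epsilon+nq\epsilon\big(\log\epsilon+K+\psi(1+n)\big)+o(\epsilon).
\end{align*}
This proves \eqref{exp}. Since $\psi(1+n)-\psi(1-n)=1/n-\pi\cot(\pi n)$, the average of the two lines is $1-\frac\pi2nq\cot(\pi n)\,\epsilon+o(\epsilon)$. By \eqref{ndef} this equals $1-um\epsilon+o(\epsilon)$, which is \eqref{glue}.
\end{proof}

\end{document}
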